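\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bt}{\mathbf{t}}

\title{Fractional diffusion equations and the joint laws\\ of iterated Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orsingher and Beghin identified the solution $u_\nu$ of the fractional diffusion equation of order $\nu=2^{-n}$ with the density, at one time, of the $n$-times iterated Brownian motion. We study the joint density at any number $k$ of times, for a family of iterated processes which covers all orders $0<\nu\le1$.

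We prove that this density is the sum of an exchangeable limit, a term linear in $\nu$ and a remainder which is $O(\nu^\alpha)$ in total variation. The exponent $\alpha\in(1,3/2)$ does not depend on $k$ and cannot be improved. In particular, for every $k\ge2$ the exact rate of convergence of the iterated Brownian motion is $2^{-n}$. Its local times converge almost surely.

For compositions of two-sided fractional Brownian motions of any index $H$, including the Brownian case, we show that the exact rate is $H^n$.
\end{abstract}

\noindent\emph{Keywords:} Iterated Brownian motion, fractional derivatives, Wright function, total variation, local time, fractional Brownian motion.

\section{Introduction}

For $0<\nu\le1$, the Cauchy problem
\begin{equation}\label{eq}
\frac{\partial^\nu u}{\partial t^\nu}=\lambda^2\frac{\partial^2u}{\partial x^2},\qquad u(\cdot,0)=\delta_0,
\end{equation}
with a Dzerbayshan--Caputo time derivative, is solved by a probability density. We fix the spatial scale by taking $\lambda^2=2^{\nu-2}$. In terms of the Wright function the solution is then
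\begin{equation}\label{wright}
u_\nu(x,t)=\frac1{(2t)^{\nu/2}}\,W_{-\nu/2,\,1-\nu/2}\Bigl(-\frac{2|x|}{(2t)^{\nu/2}}\Bigr).
\end{equation}

Let $B_1,B_2,\dots$ be independent Brownian motions. Theorem 2.2 of Orsingher and Beghin (2009) states that $u_{2^{-n}}(\cdot,t)$ is the density of
\begin{equation}\label{In}
\I_n(t)=B_1(|B_2(\cdots|B_{n+1}(t)|\cdots)|).
\end{equation}
They deduced that this density tends to $e^{-2|x|}$ as $n\to\infty$, a limit found for iterated random walks by Turban (2004). One-time representations are available for all orders and for general generators; see Baeumer and Meerschaert (2001), Baeumer, Meerschaert and Nane (2009) and Orsingher and Toaldo (2017).

Less is known about several times. For compositions of two-sided Brownian motions, Curien and Konstantopoulos (2014) proved by Harris recurrence that the finite-dimensional laws converge to an exchangeable limit, and that the occupation measures converge in distribution. They remarked that their drift inequality would yield some rate, but did not pursue this. Casse and Marckert (2016) proved finite-dimensional convergence for reflected Brownian motions, as in \eqref{In}, and for stable processes. They also described the Brownian limits by mixtures of exponential laws. Kiss and Solecki (2021) showed that the ranges of the two-sided compositions converge almost surely. As far as we know, the speed of convergence has not been determined for any number $k\ge2$ of times.

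We determine it here for all $k$. To include every order, write $\nu=\beta2^{-n}$ with $n\ge0$ and $\frac12<\beta\le1$, and put
\begin{equation}\label{Jnu}
\J_\nu(t)=\I_n(\T_\beta(t)),\qquad \T_\beta(t)=\tfrac12(2t)^\beta M_\beta,
\end{equation}
where $M_\beta$ is an independent Mittag-Leffler variable and $M_1=1$. Then $\J_{2^{-n}}=\I_n$, and $\J_\nu(t)$ has density $u_\nu(\cdot,t)$.

Our main result (Theorems \ref{main} and \ref{sharp}) concerns the joint density $p_\nu$ of $\J_\nu$ at times $0<t_1<\dots<t_k$. We show that
\begin{equation}\label{expansion}
p_\nu(\mathbf x;\bt)=E\prod_{i=1}^k\ell(x_i)+\nu\sum_{i=1}^k(\log 2t_i+\gamma)\,\Psi_{k,i}(\mathbf x)+\mathcal E_\nu(\mathbf x;\bt).
\end{equation}
Here $\gamma$ is Euler's constant, $\ell$ is a random density with mean $e^{-2|x|}$, and neither $\ell$ nor $\Psi_{k,i}$ depends on $\nu$ or $\bt$. The remainder is $O(\nu^\alpha)$ in $L^1$, where
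\[
1<\alpha\le\log_2(8/3)<3/2
\]
is a constant independent of $k$. Both orders are exact. The distance from the limit is of order $\nu$ whenever $k\ge2$, and the remainder is of order $\nu^\alpha$ whenever $k\ge3$. The exponent $\alpha$ cannot be seen from \eqref{eq}, since for $k=1$ the remainder is $O(\nu^2)$.

The density $\ell$ is the almost sure limit of the normalized local times of $\I_n$ (Theorem \ref{limit}). In Theorem \ref{twosided} we obtain the exact rate $2^{-n}$ for the process of Curien and Konstantopoulos, and more generally the rate $H^n$ for iterated fractional Brownian motions of index $H$.

Two of our tools come from the theory of stochastic flows. One is the construction of a random equilibrium as a martingale limit; see Le Jan (1987). The other is the derivation of pathwise mixing from mixing of the two-point motion; see Dolgopyat, Kaloshin and Koralov (2004). The sharp rates require three further steps. We show that the ratio of two points under \eqref{In} mixes strictly faster than a single point does. We pass from two points to $k$ points without loss in the exponent. In the two-sided case, where the one-point and two-point rates coincide, we remove a factor $n$ by a change of origin.

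\section{Iterated processes attached to equations of arbitrary order}

Throughout, $\|\cdot\|$ is the $L^1$ norm. We fix $0<\delta\le1/8$. Unless otherwise indicated, the constants $C$ depend only on $\delta$. For $x>0$ put $V_b(x)=x^b+x^{-b}$, which increases with $b>0$. For $f\in L^1(0,\infty)$ define
\[
N(f)^2=\iint|f(s)f(t)|\,w(s,t)\,ds\,dt,\qquad w(s,t)=V_\delta(s)+V_\delta(t)+|s-t|^{-\delta}.
\]
Clearly $\|f\|\le N(f)$.

For $0<\beta<1$ the variable $M_\beta$ has density $W_{-\beta,1-\beta}(-x)$, $x>0$, and moments $EM_\beta^s=\Gamma(1+s)/\Gamma(1+\beta s)$ for $\operatorname{Re}s>-1$; see Mainardi, Luchko and Pagnini (2001). Let $v_\beta(\cdot,t)$ be the density of $\frac12(2t)^\beta M_\beta$, and let $v_0(x)=2e^{-2x}$. Then, for $0\le\beta<1$,
\begin{equation}\label{mellin}
\int_0^\infty x^sv_\beta(x,t)\,dx=2^{-s}\,\Gamma(1+s)\,\frac{(2t)^{\beta s}}{\Gamma(1+\beta s)}.
\end{equation}
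By \eqref{wright}, $u_\nu(x,t)=\frac12v_{\nu/2}(|x|,t)$. In particular $v_{1/2}(\cdot,t)$ is the density of $|B_1(t)|$. We write
\[
Pf(x)=\int_0^\infty v_{1/2}(x,s)f(s)\,ds,\qquad \psi(x)=-(xv_0(x))'=(2x-1)v_0(x),\qquad \theta(t)=\log2t+\gamma .
\]
Part (i) below is the classical subordination identity, recalled for completeness.

\begin{thm}\label{one}
\textup{(i)} We have $Pv_\beta(\cdot,t)=v_{\beta/2}(\cdot,t)$, $Pv_0=v_0$ and $P\psi=\psi/2$. For $0<\nu\le1$, the density of $\J_\nu(t)$ is $u_\nu(\cdot,t)$.

\textup{(ii)} For $0<\beta\le1/2$ and $t>0$,
\begin{equation}\label{oneexp}
N\bigl(v_\beta(\cdot,t)-v_0-\beta\,\theta(t)\psi\bigr)\le C\beta^2V_{2\delta}(t).
\end{equation}
\end{thm}

\begin{proof}
Write $\hat f(s)=\int_0^\infty x^sf(x)\,dx$. By \eqref{mellin},
\[
\widehat{Pf}(s)=2^{-s/2}\frac{\Gamma(1+s)}{\Gamma(1+s/2)}\hat f(s/2),\qquad \hat\psi(s)=s\,\hat v_0(s),
\]
and the three identities follow. Hence $|\J_\nu(t)|$ has density $v_{\nu/2}(\cdot,t)$. Since $\J_\nu(t)$ is symmetric, (i) is proved.

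Let $g$ be the function inside $N$ in \eqref{oneexp}, and let $\Omega(z)=(2t)^z/\Gamma(1+z)$. As $\Omega'(0)=\theta(t)$,
\[
\hat g(s)=2^{-s}\Gamma(1+s)\bigl[\Omega(\beta s)-\Omega(0)-\beta s\,\Omega'(0)\bigr].
\]
Stirling's formula and Cauchy's estimate on circles of radius $\delta$ give $|\Omega''(z)|\le CV_{2\delta}(t)e^{2|\operatorname{Im}z|}$ for $|\operatorname{Re}z|\le\delta$. On the lines $\operatorname{Re}s=\pm2\delta$ we therefore have
\[
|\hat g(s)|\le C\beta^2V_{2\delta}(t)\,|s|^2\,|\Gamma(1+s)|\,e^{|\operatorname{Im}s|},
\]
which is integrable because $\pi/2>1$. Mellin inversion on both lines yields
\[
|g(x)|\le \frac{C\beta^2V_{2\delta}(t)}{xV_{2\delta}(x)}.
\]
Finally $N(1/(xV_{2\delta}))<\infty$. To see this, use $|s-t|\ge\min(s,t)|\log(t/s)|$ and pass to logarithmic coordinates.
\end{proof}

\begin{remark}
Since $\|\psi\|=2\max_x xv_0(x)=2/e$, formula \eqref{oneexp} gives, for fixed $t$,
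\begin{equation}\label{onerate}
\bigl\|u_\nu(\cdot,t)-e^{-2|\cdot|}\bigr\|=\frac{|\theta(t)|}{e}\,\nu+O(\nu^2).
\end{equation}
\end{remark}

\section{On the ratio of the process at two times}

For distinct $s,t>0$ let $q(s,t)=|t-s|/\min(s,t)$. If $B$ is a Brownian motion, $s<t$ and $q=q(s,t)$, then
\[
B(t)/B(s)=1+r\,\mathcal C,\qquad r=\sqrt q,
\]
where $\mathcal C$ is a standard Cauchy variable. The law of $q(|B(s)|,|B(t)|)$ thus depends only on $q$, and defines a Markov operator $Q$ on $(0,\infty)$. We first show that $Q$ acts on derivatives through a positive kernel. Put $D\phi(q)=q\phi'(q)$.

\begin{thm}\label{kernel}
There is a continuous function $a$ with
\begin{equation}\label{abound}
0<a(q,y)\le\min\bigl(y/\sqrt q,\ \sqrt q/y\bigr),\qquad q,y>0,
\end{equation}
such that the operator $Ah(q)=\int_0^\infty a(q,y)h(y)\,dy/y$ satisfies $DQ\phi=AD\phi$ for every $\phi\in C^1(0,\infty)$ with $D\phi/V_{1/2}$ bounded. Moreover, for $0<b\le1/2$,
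\begin{equation}\label{halve}
AV_b\le C_bV_{b/2},\qquad QV_b\le C_bV_{b/2}.
\end{equation}
\end{thm}

\begin{proof}
The distribution function of $Q(q,\cdot)$ is
\begin{align*}
F(q,y)&=\Pr\{(y+1)^{-1}\le|1+r\,\mathcal C|\le y+1\}\\
&=\frac1\pi\Bigl[\arctan\frac yr+\arctan\frac{y+2}r+\arctan\frac{y}{(y+1)r}-\arctan\frac{y+2}{(y+1)r}\Bigr].
\end{align*}
Put $a=-q\,\partial F/\partial q$. With $\chi(z)=z/(1+z^2)$,
\[
2\pi a(q,y)=\chi\Bigl(\frac yr\Bigr)+\chi\Bigl(\frac{y+2}r\Bigr)+\chi\Bigl(\frac y{(y+1)r}\Bigr)-\chi\Bigl(\frac{y+2}{(y+1)r}\Bigr).
\]
We have $\chi(z)\ge z/(1+z'^2)$ for $0<z\le z'$. Applying this to the first and third terms, with $z'$ the argument of the following term, we get
\[
2\pi a(q,y)\ge\frac{2r(y+1)}{q+(y+2)^2}-\frac{2r(y+1)}{q(y+1)^2+(y+2)^2}>0 .
\]
The function $\chi$ is $1$-Lipschitz and vanishes at $0$. Pairing the second term with the fourth gives $2\pi a\le4y/r$. Using $\chi(z)=\chi(1/z)$ and pairing the third term with the fourth gives $2\pi a\le4r/y$. This proves \eqref{abound}.

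Since $F(0+,y)=1$ and $F(\infty,y)=0$, integration of \eqref{abound} in $q$ gives $F(q,y)\le2y/r$ and $1-F(q,y)\le2r/y$. These bounds and \eqref{abound} imply \eqref{halve}. They also justify the formula
\[
Q\phi(q)=\phi(1)+\int_0^\infty D\phi(y)\bigl[1_{\{y>1\}}-F(q,y)\bigr]\frac{dy}y
\]
and its differentiation under the integral sign.
\end{proof}

Let $X$ be the Banach space of continuous functions on $(0,\infty)$ with finite norm $\sup|h|/V_{1/2}$. Let $\rho$ be the spectral radius of $A$ on $X$. The exponent announced in the Introduction is
\begin{equation}\label{alpha}
\alpha=\log_2(1/\rho).
\end{equation}

\begin{thm}\label{spectral}
We have $3/8\le\rho<1/2$. For $0<b\le1/2$ and $n\ge0$,
\begin{equation}\label{upper}
A^nV_b\le C_b\,\rho^nV_b .
\end{equation}
If $g\in X$ is strictly positive and $J\subset(0,\infty)$ is compact, there is $c>0$ such that
\begin{equation}\label{lower}
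A^ng\ge c\,\rho^n\quad\text{on }J,\qquad n\ge0 .
\end{equation}
\end{thm}

\begin{proof}
Let $\phi_0(q)=\log\frac{q(q+2)}{q+1}$, so that $\phi_0(q(s,t))=\log|t/s-s/t|$. Recall that $E\log|x+r\,\mathcal C|=\frac12\log(x^2+r^2)$. With $Y=1+r\,\mathcal C$ we obtain
\[
Q\phi_0(q)=E\log\frac{|Y-1|\,|Y+1|}{|Y|}=\frac12\log\frac{q(q+4)}{q+1}=\frac12\phi_0(q)+\frac12\log\frac{q+4}{q+2}.
\]
Applying $D$ gives
\begin{equation}\label{h0}
Ah_0=\tfrac12h_0-g_0,\qquad h_0(q)=\frac{q^2+2q+2}{(q+1)(q+2)},\qquad g_0(q)=\frac q{(q+2)(q+4)} .
\end{equation}
The inequality $g_0\le h_0/8$ is equivalent to $q(q-1)^2+q+8\ge0$. Hence $Ah_0\ge\frac38h_0$, and $\rho\ge3/8$.

The image under $A$ of the unit ball of $X$ is dominated by $CV_{1/4}$, and $V_{1/4}/V_{1/2}$ vanishes at $0$ and $\infty$. This image is also equicontinuous on compact sets, by \eqref{abound} and dominated convergence. Thus $A$ is compact. The Krein--Rutman theorem states that a compact operator which preserves a total cone, and has positive spectral radius, has an eigenvector in the cone for that radius [Deimling (1985), Theorem 19.2]. So $Ah=\rho h$ for some nonzero $h\ge0$. By \eqref{abound}, $h>0$ everywhere. By repeated use of \eqref{halve}, $h\le C_bV_b$ for every $b>0$.

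By \eqref{halve} there is $C'$, depending on $b$, with $AV_b\le\frac\rho2V_b+C'h$. Iteration gives
\[
A^nV_b\le(\rho/2)^nV_b+C'h\sum_{j=0}^{n-1}(\rho/2)^j\rho^{n-1-j}\le\rho^n(V_b+2C'h/\rho),
\]
which proves \eqref{upper}. For each $\eta>0$ there is $C_\eta$ with $h\le\eta V_{1/2}+C_\eta g$. Hence
\[
\rho^nh\le C\eta\rho^nV_{1/2}+C_\eta A^ng,
\]
and a small $\eta$ gives \eqref{lower}.

By \eqref{upper} and \eqref{lower}, both $A^nh_0(1)$ and $A^ng_0(1)$ lie between positive multiples of $\rho^n$. So \eqref{h0} gives $A^{n+1}h_0(1)\le(\frac12-\eta')A^nh_0(1)$ for some $\eta'>0$ and all $n$. Therefore $\rho\le\frac12-\eta'$.
\end{proof}

\section{On the local time and the sojourn time}

Almost surely the occupation measures of a Brownian path $B$ are absolutely continuous. For $f\in L^1(0,\infty)$, the image of $f(s)\,ds$ under $B$ thus has a density, which we denote by $B_*f$. The same holds for $R_j=|B_j|$ and for compositions of these maps. All the resulting operators preserve integrals and are contractions of $L^1$. Also $E(R_j)_*f=Pf$. We put
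\[
\LL_n=(\I_n)_*,\qquad\text{so that}\qquad \LL_n=\LL_{n-1}(R_{n+1})_* .
\]
The local time of $\I_n$ up to time $t$ is $\LL_n1_{[0,t]}$.

\begin{thm}\label{decay}
If $\int f=0$, then $E\|\LL_nf\|^2\le C\rho^nN(f)^2$ for all $n\ge0$.
\end{thm}

\begin{proof}
Assume $N(f)<\infty$. Put $G_j=R_j\circ\dots\circ R_1$ and $f_j=(G_j)_*f$. The $R_j$ are independent with the same law and $(B_1)_*$ is a contraction, so it suffices to bound $E\|f_n\|^2$. Fix $j_0$ with $2^{-j_0}\le\delta/2$. We may assume $n>j_0$.

\emph{Step 1.} We claim that
\begin{equation}\label{L2}
E\int_0^\infty xf_j(x)^2\,dx\le C\rho^jN(f)^2,\qquad j>j_0 .
\end{equation}
The density of $\log|1+r\,\mathcal C|$ is
\[
\kappa(q,z)=\frac{re^z}\pi\Bigl[\frac1{(e^z-1)^2+q}+\frac1{(e^z+1)^2+q}\Bigr]\le\frac2\pi\Bigl(\frac12+\frac1r\Bigr)\le V_{1/2}(q).
\]
Let $\varphi_\eta$ be the centered Gaussian density of variance $\eta$, and let $K_\eta(q)=\int\varphi_{2\eta}(z)\kappa(q,z)\,dz$. Then $0\le K_\eta\le V_{1/2}$. As $\eta\to0$,
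\[
K_\eta(q)\to K(q)=\frac1\pi\Bigl(\frac1r+\frac r{4+q}\Bigr),\qquad\text{and}\qquad |DK|\le V_{1/2}.
\]
The image of $f$ under $\log G_j$ has density $\bar f_j(z)=e^zf_j(e^z)$, and $\int\bar f_j^2=\int xf_j^2$. Since $\varphi_{2\eta}$ is even,
\begin{align*}
E\int(\bar f_j*\varphi_\eta)^2&=\iint f(s)f(t)\,E\varphi_{2\eta}\Bigl(\log\frac{G_j(t)}{G_j(s)}\Bigr)ds\,dt\\
&=\iint f(s)f(t)\,Q^{j-1}K_\eta(q(s,t))\,ds\,dt .
\end{align*}
By \eqref{halve}, $Q^{j-1}V_{1/2}$ is at most a multiple of $V_{\delta/2}$. The inequality of arithmetic and geometric means gives $V_{\delta/2}(q(s,t))\le w(s,t)$. We can thus apply Fatou's lemma on the left and dominated convergence on the right. As $\int f=0$, the result is
\[
E\int xf_j^2\le\iint f(s)f(t)\bigl[Q^{j-1}K(q(s,t))-Q^{j-1}K(1)\bigr]ds\,dt .
\]
By Theorems \ref{kernel} and \ref{spectral},
\[
|DQ^{j-1}K|\le A^{j-1}V_{1/2}\le CA^{j-1-j_0}V_{\delta/2}\le C\rho^jV_{\delta/2}.
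\]
The square bracket is therefore at most $C\rho^jw(s,t)$ in absolute value, which proves \eqref{L2}.

\emph{Step 2.} By scaling, $EV_\delta(R_1(x))\le CV_{\delta/2}(x)$. Choose a compact interval $J\subset(0,\infty)$ outside which this bound is at most $V_\delta(x)/4$. By the Markov property,
\begin{equation}\label{avoid}
\Pr\{G_1(x)\notin J,\dots,G_m(x)\notin J\}\le C4^{-m}V_\delta(x).
\end{equation}
Define random sets by $S_n=(0,\infty)$ and $S_{j-1}=R_j^{-1}(S_j\setminus J)$. Then $S_j$ is independent of $R_1,\dots,R_j$, and \eqref{avoid} gives $\Pr\{x\in S_j\}\le C4^{j-n}V_\delta(x)$. Since $\int_{S_j\setminus J}|f_j|\le\int_{S_{j-1}}|f_{j-1}|$, we have
\begin{equation}\label{last}
\|f_n\|\le\sum_{j=j_0+1}^n\int_{S_j\cap J}|f_j|+\int|f(s)|\,1_{\{G_{j_0}(s)\in S_{j_0}\}}\,ds .
\end{equation}
By the Cauchy--Schwarz inequality, independence and \eqref{L2},
\[
E\Bigl(\int_{S_j\cap J}|f_j|\Bigr)^2\le E\int xf_j^2\,dx\ \int_J\Pr\{x\in S_j\}\frac{dx}x\le C\rho^j4^{j-n}N(f)^2 .
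\]
The last term of \eqref{last} has second moment at most $C4^{-n}\|f\|\int|f|V_\delta\le C4^{-n}N(f)^2$. Since $4\rho>1$, Minkowski's inequality completes the proof.
\end{proof}

Put $\ell_n=\LL_nv_0$ and $\mathcal F_n=\sigma(B_1,\dots,B_{n+1})$.

\begin{thm}\label{limit}
There is a random probability density $\ell$ on $\R$, with mean $e^{-2|x|}$, such that
\begin{equation}\label{ell}
E(\ell\mid\mathcal F_n)=\ell_n,\qquad E\|\ell-\ell_n\|^2\le C\rho^n .
\end{equation}
Almost surely, $\LL_nf\to(\int f)\,\ell$ in $L^1(\R)$ for all $f\in L^1(0,\infty)$.
\end{thm}

\begin{proof}
We have $\ell_{n+1}-\ell_n=\LL_ng$, where $g=(R_{n+2})_*v_0-v_0$ is independent of $\mathcal F_n$ and has integral zero. Since $Eg=Pv_0-v_0=0$, the sequence $\ell_n$ is an $L^1$-valued martingale. Its mean is $\frac12v_0(|x|)$.

We check that $EN(g)^2<\infty$. Let $S,S'$ and a Brownian motion $B$ be independent, with $S,S'$ of density $v_0$. Then $EN(g)^2$ is at most the sum of the four quantities $Ew(Y,Y')$ with $Y\in\{S,|B(S)|\}$ and $Y'\in\{S',|B(S')|\}$. All these variables have density $v_0$, and in three cases $Y$ and $Y'$ are independent. For the fourth we use
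\[
E\bigl||B(s)|-|B(t)|\bigr|^{-\delta}\le E|B(t)-B(s)|^{-\delta}+E|B(t)+B(s)|^{-\delta}\le C|t-s|^{-\delta/2}.
\]

Theorem \ref{decay} now gives $E\|\ell_{n+1}-\ell_n\|^2\le C\rho^n$. So $\ell_n$ converges in $L^1(\R)$, almost surely and in mean square, and \eqref{ell} follows. If $f$ is bounded with bounded support, Theorem \ref{decay} applied to $f-(\int f)v_0$ gives $E\|\LL_nf-(\int f)\ell\|^2=O(\rho^n)$. Almost sure convergence follows for a countable dense set of $f$. It extends to all $f$ because the $\LL_n$ are contractions.
\end{proof}

\begin{remark}
Take $f=1_{[0,t]}$. Almost surely, for every $t>0$, the local time of $\I_n$ converges in $L^1(\R)$ to $t\ell$. In particular the time spent on the positive half-line satisfies
\[
\frac1t\int_0^t1_{\{\I_n(s)>0\}}\,ds\longrightarrow\int_0^\infty\ell(x)\,dx ,
\]
with mean square error $O(2^{-\alpha n})$ for fixed $t$.
\end{remark}

\section{The joint distribution at several times}

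For $0=t_0<t_1<\dots<t_k$ put
\[
d=\min_i(t_i-t_{i-1}),\qquad\Delta=\Delta(\bt)=t_k+1/d .
\]
Thus $\Delta\ge2$ and $1/\Delta\le t_i\le\Delta$ for $i\ge1$. We write $f\otimes_ig$ for the function $f(x_i)\prod_{j\ne i}g(x_j)$ on $\R^k$.

\begin{thm}\label{main}
For $1\le i\le k$ the limit
\[
\Psi_{k,i}=\lim_{n\to\infty}2^nE(\LL_n\psi\otimes_i\ell_n)
\]
exists in $L^1(\R^k)$, and $\|\Psi_{k,i}\|\le Ck$. For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For all $0<\nu\le1$, $k\ge1$ and $0<t_1<\dots<t_k$, the density $p_\nu(\cdot\,;\bt)$ of $(\J_\nu(t_1),\dots,\J_\nu(t_k))$ has the expansion \eqref{expansion} with
\begin{equation}\label{rem}
\|\mathcal E_\nu(\cdot\,;\bt)\|\le C_\varepsilon\,k^2\Delta(\bt)^\varepsilon\,\nu^\alpha .
\end{equation}
\end{thm}

\begin{proof}
We begin with $\nu=2^{-n}$, $n\ge1$.

\emph{Step 1.} The inverse of the covariance matrix $\Sigma$ of $(B_{n+1}(t_i))_{i\le k}$ has quadratic form
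\[
\sum_{i=1}^k\frac{(x_i-x_{i-1})^2}{t_i-t_{i-1}}\le\frac4d\sum_{i=1}^kx_i^2,\qquad x_0=0 .
\]
Hence $\Sigma\ge\frac d4\mathrm{Id}$, and this Gaussian vector has the law of $Y+\frac12\sqrt d\,Z$. Here $Y$ is centered Gaussian, $Z$ is standard Gaussian, and they are independent of each other and of the $B_j$. Let $f_i$ be the density of $|Y_i+\frac12\sqrt d\,Z_i|$ given $Y$. Then
\begin{equation}\label{mixture}
p_\nu(\cdot\,;\bt)=E\bigotimes_{i=1}^k\LL_{n-1}f_i,\qquad Ef_i=v_{1/2}(\cdot,t_i).
\end{equation}
Since $f_i\le Cd^{-1/2}$, we have $\sup_y\int f_i(s)|s-y|^{-\delta}ds\le Cd^{-\delta/2}$. Also $E\int s^\delta f_i(s)\,ds\le Ct_i^{\delta/2}$. Therefore
\begin{equation}\label{Nfi}
EN(f_i-v_0)^2\le C\Delta^\delta .
\end{equation}

\emph{Step 2.} For probability densities $g,g_1,\dots,g_k$, telescoping twice gives
\begin{equation}\label{tensor}
\Bigl\|\bigotimes_ig_i-g^{\otimes k}-\sum_i(g_i-g)\otimes_ig\Bigr\|\le\sum_{i<j}\|g_i-g\|\,\|g_j-g\| .
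\end{equation}
We apply this twice with $g=\ell_{n-1}$ and take expectations. First let $g_i=\ell$. By \eqref{ell} the linear terms have mean zero, and
\[
\|E\ell^{\otimes k}-E\ell_{n-1}^{\otimes k}\|\le Ck^2\rho^n .
\]
Next let $g_i=\LL_{n-1}f_i$, and use \eqref{mixture}, \eqref{Nfi} and Theorem \ref{decay}. With the notation $\Lambda_{j,i}f=E(\LL_jf\otimes_i\ell_j)$, the two estimates give
\begin{equation}\label{linear}
\Bigl\|p_\nu(\cdot\,;\bt)-E\ell^{\otimes k}-\sum_i\Lambda_{n-1,i}\bigl(v_{1/2}(\cdot,t_i)-v_0\bigr)\Bigr\|\le Ck^2\Delta^\delta\rho^n .
\end{equation}

\emph{Step 3.} Put $T_{0,i}=\Lambda_{0,i}$ and $T_{j,i}=\Lambda_{j,i}-\Lambda_{j-1,i}P$ for $j\ge1$, so that
\begin{equation}\label{tele}
\Lambda_{m,i}=\sum_{j=0}^mT_{j,i}P^{m-j}.
\end{equation}
Conditioning on $\mathcal F_{j-1}$ shows that $\Lambda_{j-1,i}Pf=E(\LL_jf\otimes_i\ell_{j-1})$. If $\int f=0$, Theorems \ref{decay} and \ref{limit} therefore give
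\begin{equation}\label{T}
\|T_{j,i}f\|\le(k-1)\,E\bigl(\|\LL_jf\|\,\|\ell_j-\ell_{j-1}\|\bigr)\le Ck\rho^jN(f).
\end{equation}
Each of the two factors contributes $\rho^{j/2}$. The final bound holds for $j=0$ as well.

By Theorem \ref{one}(i) and \eqref{tele}, the $i$th linear term in \eqref{linear} equals
\[
\sum_{j=0}^{n-1}T_{j,i}\bigl(v_{2^{j-n}}(\cdot,t_i)-v_0\bigr).
\]
We replace the argument of $T_{j,i}$ by $2^{j-n}\theta(t_i)\psi$. By \eqref{oneexp}, \eqref{T} and $4\rho>1$, the error is at most
\[
Ck\Delta^{2\delta}\sum_{j<n}\rho^j4^{j-n}\le Ck\Delta^{2\delta}\rho^n .
\]
Thus, with $\Theta_{n,i}=\sum_{j<n}2^{j-n}T_{j,i}\psi$,
\begin{equation}\label{Theta}
\Bigl\|p_\nu(\cdot\,;\bt)-E\ell^{\otimes k}-\sum_i\theta(t_i)\Theta_{n,i}\Bigr\|\le Ck^2\Delta^{2\delta}\rho^n .
\end{equation}

\emph{Step 4.} We now use $2\rho<1$. By \eqref{T} the series $\Psi_{k,i}=\sum_{j\ge0}2^jT_{j,i}\psi$ converges, with
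\[
\|\Psi_{k,i}\|\le Ck,\qquad\|\Theta_{n,i}-2^{-n}\Psi_{k,i}\|\le Ck\rho^n .
\]
Since $P\psi=\psi/2$, \eqref{tele} shows that its partial sums are $2^m\Lambda_{m,i}\psi$, as in the statement. As $|\theta(t_i)|\le C\Delta^{2\delta}$, we obtain
\begin{equation}\label{dyadic}
\|\mathcal E_{2^{-n}}(\cdot\,;\bt)\|\le Ck^2\Delta^{2\delta}\rho^n .
\end{equation}
For $n=0$ this bound follows from the triangle inequality.

Finally let $\nu=\beta2^{-n}$ with $\frac12<\beta\le1$. Differentiating \eqref{mellin} at $s=0$ gives $E\theta(\T_\beta(t))=\beta\theta(t)$. Conditioning on $M_\beta$, we deduce that
\[
\mathcal E_\nu(\cdot\,;\bt)=E\,\mathcal E_{2^{-n}}\bigl(\cdot\,;\T_\beta(t_1),\dots,\T_\beta(t_k)\bigr).
\]
The new times are at most $M_\beta\Delta$. Their gaps are at least $2^{\beta-1}\beta t_k^{\beta-1}dM_\beta\ge M_\beta/(4\Delta^2)$. Moreover $EV_{2\delta}(M_\beta)$ is bounded uniformly in $\beta$. So \eqref{dyadic} gives $\|\mathcal E_\nu\|\le Ck^2\Delta^{4\delta}\rho^n$. Since $\rho^n\le(2\nu)^\alpha$, choosing $4\delta\le\varepsilon$ proves \eqref{rem}.
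\end{proof}

We next show that neither power of $\nu$ can be improved.

\begin{thm}\label{sharp}
Fix $0<t_1<\dots<t_k$.

\textup{(i)} If $k\ge2$, then
\[
\lim_{\nu\to0}\frac{\|p_\nu(\cdot\,;\bt)-E\ell^{\otimes k}\|}\nu=\Bigl\|\sum_i\theta(t_i)\Psi_{k,i}\Bigr\|\ge\frac1{2e}\log\frac{t_k}{t_1}>0 .
\]

\textup{(ii)} If $k\ge3$, there is $c(\bt)>0$ such that $\|\mathcal E_\nu(\cdot\,;\bt)\|\ge c(\bt)\nu^\alpha$ for all $0<\nu\le1$.
\end{thm}

\begin{proof}
The equality in (i) follows from Theorem \ref{main}, because $\alpha>1$. Taking a marginal does not increase the $L^1$ norm. By \eqref{onerate} the limit is thus at least $\max_i|\theta(t_i)|/e$, and $\theta(t_k)-\theta(t_1)=\log(t_k/t_1)$.

For (ii), let $\phi(q)=q/(1+q)$ and
\[
\Phi(\mathbf x)=\phi\bigl(q(|x_1|,|x_3|)\bigr)-\phi\bigl(q(|x_1|,|x_2|)\bigr).
\]
Then $|\Phi|\le1$, and $\int\Phi\,E\ell^{\otimes k}=0$ by symmetry. For $\nu=\beta2^{-n}$ put $q_i=(t_i/t_1)^\beta-1$. By Theorem \ref{kernel},
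\[
\int\Phi\,p_\nu=Q^{n+1}\phi(q_3)-Q^{n+1}\phi(q_2)=\int_{q_2}^{q_3}A^{n+1}D\phi(q)\,\frac{dq}q .
\]
As $\beta$ varies in $[\frac12,1]$, the intervals $[q_2,q_3]$ stay in a compact subset of $(0,\infty)$ and their lengths stay away from zero. The function $D\phi$ is positive and bounded. By Theorem \ref{spectral}, $\int\Phi\,p_\nu$ therefore lies between two positive multiples of $\nu^\alpha$.

In particular $\int\Phi\,p_\nu=o(\nu)$. Hence the term linear in $\nu$ in \eqref{expansion} has integral zero against $\Phi$. It follows that $\|\mathcal E_\nu\|\ge\int\Phi\,\mathcal E_\nu=\int\Phi\,p_\nu\ge c(\bt)\nu^\alpha$.
\end{proof}

\begin{remark}
For $k=1$ we have $\Psi_{1,1}(x)=\frac14\psi(|x|)=(|x|-\frac12)e^{-2|x|}$. At $x=0$ the first two terms of \eqref{expansion} equal $1-\nu\theta(t)/2$. This agrees with the value $u_\nu(0,t)=(2t)^{-\nu/2}/\Gamma(1-\nu/2)$ given by \eqref{wright}.
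\end{remark}

\begin{remark}
The number of times may grow with $n$. For $t_i=i/k$, Theorem \ref{main} gives
\[
\|p_{2^{-n}}(\cdot\,;\bt)-E\ell^{\otimes k}\|\le C_\varepsilon k^{2+\varepsilon}2^{-n}.
\]
So, for large $k$, after $(2+2\varepsilon)\log_2k$ iterations the $k$ values of $\I_n$ are close in total variation to a conditionally independent sample from $\ell$. We do not claim that the power of $k$ is optimal. We also have no closed form for $\alpha$.
\end{remark}

\begin{remark}
Markov kernels contract total variation. Hence an expansion of the form \eqref{expansion}, with the bound \eqref{rem}, also holds for the joint laws of $\xi(|\J_\nu(t)|)$, where $\xi$ is any independent measurable process. This covers the multidimensional and telegraph processes in Remarks 2.2 and 3.5 of Orsingher and Beghin (2009).
\end{remark}

\section{An extension to two-sided and fractional Brownian motions}

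In this section $B_1,B_2,\dots$ are independent fractional Brownian motions on $\R$, of index $0<H<1$, and constants may depend on $H$. We put
\[
\W_n=B_1\circ B_2\circ\dots\circ B_{n+1}.
\]
For $H=1/2$ this is the process of Curien and Konstantopoulos (2014), and $\W_n(t)$ has density $u_{2^{-n}}(\cdot,|t|)$. Each $B_j$ has absolutely continuous occupation measures; see Geman and Horowitz (1980). By conditioning on the inner motions, one sees that every composition of the $B_j$ has stationary increments.

For distinct real numbers $t_0=0,t_1,\dots,t_k$, let $d$ be the smallest distance between two of them and let $\Delta=\max|t_i|+1/d$. Denote by $\tilde p_n(\cdot\,;\bt)$ the density of $(\W_n(t_1),\dots,\W_n(t_k))$.

\begin{thm}\label{twosided}
There is a random probability density $\tilde\ell$ such that, almost surely, $(\W_n)_*f\to(\int f)\tilde\ell$ in $L^1$ for all $f\in L^1(\R)$. For $k\ge2$, $n\ge1$ and $\varepsilon>0$,
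\[
\|\tilde p_n(\cdot\,;\bt)-E\tilde\ell^{\otimes k}\|\le C_\varepsilon k^3\Delta^\varepsilon H^n,\qquad
\liminf_{n\to\infty}H^{-n}\|\tilde p_n(\cdot\,;\bt)-E\tilde\ell^{\otimes k}\|\ge c,
\]
where $c>0$ depends only on $H$.
\end{thm}

\begin{proof}
We work on $\R$ instead of $(0,\infty)$, with $B_j$ in place of $R_j$ and $V_b(|x|)$ in place of $V_b(x)$. Thus $Pf=E(B_1)_*f$ and $G_j=B_j\circ\dots\circ B_1$. We first establish the three ingredients which led to \eqref{Theta}.

\emph{One time.} Let $Z_0,Z_1,\dots$ be independent standard Gaussian variables. Put $m(s)=E|Z_0|^s$, $\Pi_j(s)=\prod_{i=0}^{j-1}m(H^is)$ and $\Pi=\Pi_\infty$. The variable $G_j(t)$ has an even density $\tilde v_j(\cdot,t)$, and by scaling
\[
E|G_j(t)|^s=|t|^{H^js}\Pi_j(s).
\]
Let $\tilde v$ be the density of $Z_0\prod_{i\ge1}|Z_i|^{H^i}$. It is invariant under $P$, and it is bounded because $\Pi(-H)<\infty$. Put
\[
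\tilde\psi=-(x\tilde v)',\qquad\tilde\theta(t)=\log|t|-\Pi'(0),\qquad g=\tilde v_j(\cdot,t)-\tilde v-H^j\tilde\theta(t)\tilde\psi .
\]
With $z=H^js$ we have $\Pi(s)=\Pi_j(s)\Pi(z)$, and so
\[
\int|x|^sg(x)\,dx=\Pi_j(s)\bigl[|t|^z-\Pi(z)(1+\tilde\theta(t)z)\bigr].
\]
The bracket has a double zero at $z=0$, and $\Pi$ is analytic and bounded for $|\operatorname{Re}z|\le1/2$. For $j\ge1$ and $\operatorname{Re}s=\pm2\delta$, the bracket is thus at most $CV_{2\delta}(|t|)|z|^2(1+|z|)$ in modulus. On these lines $|\Pi_j(s)|\le C|m(s)|$, which decays exponentially. Mellin inversion as in Theorem \ref{one} gives $N(\tilde\psi)<\infty$ and
\begin{equation}\label{oneH}
N(g)\le CH^{2j}V_{2\delta}(|t|).
\end{equation}

\emph{Two times.} The density $\tilde v_j(\cdot,t-s)$ of $G_j(t)-G_j(s)$ is a scale mixture of centered Gaussian densities. It is continuous and maximal at $0$, where it equals $c_j|t-s|^{-H^j}$ with $c_j=\Pi_{j-1}(-H)/\sqrt{2\pi}\le C$. Let $\int f=0$ and $f_j=(G_j)_*f$. Smoothing $f_j$ by $\varphi_\eta$, as in Step 1 of Theorem \ref{decay}, we get for $H^j\le\delta/2$
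\[
E\int f_j^2\le c_j\iint f(s)f(t)\bigl(|t-s|^{-H^j}-1\bigr)ds\,dt\le CH^jN(f)^2 .
\]
Also $EV_\delta(|B_1(x)|)\le CV_{H\delta}(|x|)$. Hence Step 2 of that proof applies with $H^2$ in place of $1/4$ and a compact set $J\subset\R\setminus\{0\}$. This yields
\[
E\|(\W_n)_*f\|^2\le CH^nN(f)^2 .
\]
Since $E|B_1(t)-B_1(s)|^{-\delta}=C|t-s|^{-H\delta}$, the proof of Theorem \ref{limit} applies with $\tilde v$ in place of $v_0$ and $H$ in place of $\rho$. It provides $\tilde\ell$ and the almost sure convergence.

\emph{The covariance.} For real $y_1,\dots,y_k$ and $y_0=-\sum_{j\ge1}y_j$, the spectral representation of $B_1$ reads
\[
\operatorname{Var}\sum_{j=1}^ky_jB_1(t_j)=c_H\int_\R\Bigl|\sum_{j=0}^ky_je^{\mathrm i\omega t_j}\Bigr|^2\frac{d\omega}{|\omega|^{1+2H}} .
\]
By the inequality of Ingham (1936), if the $t_j$ are $d$-separated, the integral of the squared modulus over any interval of length $4\pi/d$ is at least $c\,d^{-1}\sum y_j^2$. Using the interval $[4\pi/d,8\pi/d]$, we see that the covariance matrix is at least $c\,d^{2H}\mathrm{Id}$. This gives the analogues of \eqref{mixture} and \eqref{Nfi}.

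Steps 2 and 3 of Theorem \ref{main} now apply, with \eqref{oneH} and the sum $\sum_{j<n}H^jH^{2(n-j)}\le CH^n$. They give functions $\tilde\Theta_{n,i}$, independent of $\bt$, such that
\begin{equation}\label{ThetaH}
\Bigl\|\tilde p_n(\cdot\,;\bt)-E\tilde\ell^{\otimes k}-\sum_i\tilde\theta(t_i)\tilde\Theta_{n,i}\Bigr\|\le Ck^2\Delta^{2\delta}H^n .
\end{equation}

\emph{Change of origin.} The analogue of \eqref{T} only gives $\|\tilde\Theta_{n,i}\|\le CknH^n$. We remove the factor $n$ by using the fact that $\tilde\theta$ is even.

Fix $i$ and an index $l\in\{1,\dots,k\}$ different from $i$. Choose $\bt$ with $t_i=1$, $t_l=2$ and the other coordinates equal to $4,\dots,k+1$. Let $\bt'$ be the same vector, except that $t_i'=3$. By stationarity of the increments, the law of $\W_n$ at the times $\bt$ is the image, under a fixed linear map, of its law at the $k$ times $(t_j-t_l)_{0\le j\le k,\,j\ne l}$. The same holds for $\bt'$, with the same map.

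The two shifted vectors differ only in the sign of one coordinate. Applying \eqref{ThetaH} to them gives
\[
\|\tilde p_n(\cdot\,;\bt')-\tilde p_n(\cdot\,;\bt)\|\le Ck^{2+2\delta}H^n .
\]
Applying \eqref{ThetaH} to $\bt$ and $\bt'$ themselves gives
\[
\|\tilde p_n(\cdot\,;\bt')-\tilde p_n(\cdot\,;\bt)-(\log3)\,\tilde\Theta_{n,i}\|\le Ck^{2+2\delta}H^n .
\]
Hence $\|\tilde\Theta_{n,i}\|\le Ck^{2+2\delta}H^n$.

We return to an arbitrary $\bt$. Since $|\tilde\theta(t_i)|\le C\Delta^{2\delta}$ and $k\le2\max|t_i|/d\le\Delta^2$, \eqref{ThetaH} yields
\[
\|\tilde p_n(\cdot\,;\bt)-E\tilde\ell^{\otimes k}\|\le Ck^3\Delta^{6\delta}H^n .
\]
Choosing $6\delta\le\varepsilon$ proves the upper bound.

For the lower bound let $0\le i<j\le k$ and $x_0=0$. Under $\tilde p_n$ the difference $x_j-x_i$ has density $\tilde v_{n+1}(\cdot,t_j-t_i)$. Under the limit law it therefore has density $\tilde v$. By \eqref{oneH}, the lower limit in the statement is at least $H\|\tilde\psi\|\,|\tilde\theta(t_j-t_i)|$. Among three points of a line, the largest distance is at least twice the smallest. So $|\tilde\theta(t_j-t_i)|\ge\frac12\log2$ for some pair, and the proof is complete.
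\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Baeumer, B. and Meerschaert, M. M. (2001). Stochastic solutions for fractional Cauchy problems. \emph{Fract. Calc. Appl. Anal.} \textbf{4} 481--500.
\item Baeumer, B., Meerschaert, M. M. and Nane, E. (2009). Brownian subordinators and fractional Cauchy problems. \emph{Trans. Amer. Math. Soc.} \textbf{361} 3915--3930.
\item Casse, J. and Marckert, J.-F. (2016). Processes iterated ad libitum. \emph{Stochastic Process. Appl.} \textbf{126}. arXiv:1504.06433.
\item Curien, N. and Konstantopoulos, T. (2014). Iterating Brownian motions, ad libitum. \emph{J. Theoret. Probab.} \textbf{27}. arXiv:1112.3776.
\item Deimling, K. (1985). \emph{Nonlinear Functional Analysis}. Springer, Berlin.
\item Dolgopyat, D., Kaloshin, V. and Koralov, L. (2004). Sample path properties of the stochastic flows. \emph{Ann. Probab.} \textbf{32} 1--27.
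\item Geman, D. and Horowitz, J. (1980). Occupation densities. \emph{Ann. Probab.} \textbf{8} 1--67.
\item Ingham, A. E. (1936). Some trigonometrical inequalities with applications to the theory of series. \emph{Math. Z.} \textbf{41} 367--379.
\item Kiss, V. and Solecki, S. (2021). Random continuum and Brownian motion. \emph{Bull. Lond. Math. Soc.} \textbf{53}. arXiv:2004.01367.
\item Le Jan, Y. (1987). \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{23} 111--120.
\item Mainardi, F., Luchko, Yu. and Pagnini, G. (2001). The fundamental solution of the space-time fractional diffusion equation. \emph{Fract. Calc. Appl. Anal.} \textbf{4} 153--192.
\item Orsingher, E. and Beghin, L. (2009). Fractional diffusion equations and processes with randomly varying time. \emph{Ann. Probab.} \textbf{37} 206--249. arXiv:1102.4729.
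\item Orsingher, E. and Toaldo, B. (2017). Space-time fractional equations and the related stable processes at random time. \emph{J. Theoret. Probab.} \textbf{30}. arXiv:1207.3284.
\item Turban, L. (2004). Iterated random walk. \emph{Europhys. Lett.} \textbf{65} 627--632.
\end{list}

\end{document}
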